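\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\bv}{\mathbf{v}}

\title{Kerov's problem at roots of unity: positive specializations and Martin boundary for Uglov polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Uglov polynomials are limits of Macdonald polynomials at a root of unity, and their Pieri rule puts positive weights on the edges of the Young graph. We classify the specializations of the ring of symmetric functions that are nonnegative on them, for every order of the root of unity and every positive value of the parameter. This solves Kerov's boundary problem for an infinite family of graphs covered neither by the theorem of Kerov, Okounkov and Olshanski nor by that of Matveev. We also prove a law of large numbers for the associated random partitions and identify the full Martin boundary with the Thoma simplex.
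\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and context}
This paper concerns a positivity problem for the \emph{Uglov polynomials}, also called $\mathfrak{gl}_r$-Jack polynomials. Uglov introduced them as eigenfunctions of the spin Calogero--Sutherland model \cite{U1,U2}. They represent the torus fixed points of cyclic quiver varieties \cite{Ko}, and they give bases in coset conformal field theories \cite{BBT}.

The Edrei--Thoma theorem \cite{ASW,E1,T} lists the homomorphisms from the ring $\Lambda$ of symmetric functions to $\R$ that are nonnegative on Schur functions. Equivalently, it lists the extreme harmonic functions on the Young graph. Kerov \cite{K1,K2} studied the deformations of the Schur basis obtained by changing the norms of the power sums. He asked for the harmonic functions on the Young graph weighted by the deformed Pieri coefficients, and he conjectured the answer for Macdonald polynomials. Kerov, Okounkov and Olshanski \cite{KOO} solved the problem in the Jack limit $q,t\to1$. Matveev \cite{Mat} proved the conjecture for real $q,t\in(-1,1)$.

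The Pieri coefficients also have positive limits when $q$ and $t$ tend radially to the same root of unity, even if that root is not real. This is the limit that produces Uglov polynomials. We have not seen this case of Kerov's problem stated as a separate conjecture, and as far as we know it was unsolved for all roots of order $r\ge2$, except where the polynomials reduce to Schur functions. We solve it here.

\subsection{Summary of main results}
Throughout, $r\ge2$ is an integer and $\theta>0$ is a real number. We prove the following.

\medskip
{\bf Positive specializations.} Every specialization that is nonnegative on Uglov polynomials is a union of ordinary variables, dual variables and a Plancherel specialization. Together with a ring theorem, this describes all nonnegative harmonic functions on the weighted Young graph.

\medskip
{\bf Martin boundary.} The parameters of a specialization are the row and column frequencies of the associated random partition. Along an arbitrary sequence of growing partitions, the Martin kernel converges exactly when these frequencies do.

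\subsection{Uglov polynomials}
For a box $s$ of a partition $\lambda$, with arm $a$, leg $l$ and hook length $h=a+l+1$, set
\[
b_\lambda(s):=\frac{a+\theta(l+1)}{a+1+\theta l}\quad\text{if } r\mid h,
\qquad b_\lambda(s):=1\quad\text{otherwise}.
\]
In one variable, the skew Uglov polynomial is zero unless $\lambda/\mu$ is a horizontal strip, in which case
\begin{equation}\label{eq:psi}
P_{\lambda/\mu}(x):=\psi_{\lambda/\mu}\,x^{|\lambda/\mu|},\qquad
\psi_{\lambda/\mu}:=\prod_s\frac{b_\mu(s)}{b_\lambda(s)}.
\end{equation}
Here $s$ runs over the boxes of $\mu$ whose column does not meet $\lambda/\mu$. The rule $P_{\lambda/\mu}(\mathbf x,\mathbf y)=\sum_\nu P_{\lambda/\nu}(\mathbf x)P_{\nu/\mu}(\mathbf y)$ extends the definition to more variables. We write $P_\lambda=P_{\lambda/\varnothing}$, $b_\lambda=\prod_{s\in\lambda}b_\lambda(s)$ and $Q_\lambda=b_\lambda P_\lambda$. At $\theta=1$ these are the Schur functions. For $r=2$ one has, for example, $P_{(2)}=s_{(2)}+\frac{1-\theta}{1+\theta}s_{(1,1)}$.

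\subsection{Positive specializations}
A \emph{specialization} is a homomorphism of $\R$-algebras $\varphi:\Lambda\to\R$. We call it \emph{positive} if $\varphi(Q_\lambda)\ge0$ for all $\lambda$. Put $w_k=\theta$ if $r\mid k$, and $w_k=1$ otherwise.

\begin{thm}[Theorem~\ref{thm:main}]
A specialization $\varphi$ is positive if and only if
\begin{equation}\label{eq:thoma}
\varphi(p_1)=\gamma+\sum_i(\alpha_i+\beta_i),\qquad
\varphi(p_k)=\sum_i\alpha_i^k+\frac{(-1)^{k-1}}{w_k}\sum_i\beta_i^k\quad(k\ge2)
\end{equation}
for some $\gamma\ge0$ and summable sequences $\alpha_1\ge\alpha_2\ge\dots\ge0$ and $\beta_1\ge\beta_2\ge\dots\ge0$. These parameters are unique.
\end{thm}

The proof in \cite{KOO} uses a formula for relative dimensions in terms of shifted Jack polynomials, and we know of no counterpart for Uglov polynomials. We follow instead the two-step plan of \cite{ASW,E1,Mat}: remove the $\alpha_i$ and $\beta_i$, then show that the remainder is Plancherel. The first step adapts Matveev's pole removal by the Pieri rule. Our singularities can be branch points and can lie on $r$ rays, and we handle them by an averaging device in the spirit of Patterson \cite{P}.

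For the second step, Edrei used Nevanlinna theory and Matveev proved a diffusivity estimate for random tableaux. Our argument uses $r$-cores. The Uglov polynomial of a core is a Schur function, and adding boxes of a fixed residue preserves positivity. For staircase cores, these facts give Pad\'e-type approximants of uniformly bounded exponential type, and Hadamard's factorization theorem applies to their limit. Pad\'e tables were brought into the study of totally positive sequences by Edrei \cite{E2}.

\subsection{Ring theorem and harmonic functions}
Give the edge $\mu\nearrow\lambda$ of the Young graph the weight $\psi_{\lambda/\mu}$. A function $\phi$ on partitions is \emph{harmonic} if it is nonnegative, $\phi(\varnothing)=1$, and $\phi(\mu)=\sum_{\lambda:\,\mu\nearrow\lambda}\psi_{\lambda/\mu}\phi(\lambda)$ for all $\mu$. The \emph{Thoma simplex} is
\[
\Omega:=\Big\{(\alpha,\beta):\ \alpha_1\ge\alpha_2\ge\dots\ge0,\ \ \beta_1\ge\beta_2\ge\dots\ge0,\ \ \sum_i(\alpha_i+\beta_i)\le1\Big\}.
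\]
It is compact in the product topology. For $\omega\in\Omega$, let $\varphi_\omega$ be the specialization \eqref{eq:thoma} with $\gamma$ chosen so that $\varphi_\omega(p_1)=1$. We write $f(\omega)=\varphi_\omega(f)$.

\begin{thm}[Theorem~\ref{thm:integral}]
The formula $\phi(\lambda)=\int_\Omega Q_\lambda(\omega)\,\Pi(d\omega)$ is a bijection between Borel probability measures $\Pi$ on $\Omega$ and harmonic functions $\phi$.
\end{thm}

\subsection{Related probability distributions}
The weight of a path is the product of its edge weights. Let $d(\mu,\lambda)$ be the total weight of the paths from $\mu$ to $\lambda$, and let $d(\lambda)=d(\varnothing,\lambda)$. Then $M_n^\omega(\lambda):=d(\lambda)Q_\lambda(\omega)$ is a probability distribution on partitions of $n$.

\begin{thm}[Theorems~\ref{thm:lln} and~\ref{thm:martin}]
(i) Under $M_n^\omega$, we have $\lambda_i/n\to\alpha_i$ and $\lambda_i'/n\to\beta_i$ in probability for each $i$, with exponential bounds.

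(ii) Along a sequence of partitions with $|\lambda|\to\infty$, the ratios $d(\mu,\lambda)/d(\lambda)$ converge for all $\mu$ if and only if the limits $\alpha_i=\lim\lambda_i/|\lambda|$ and $\beta_i=\lim\lambda_i'/|\lambda|$ exist for all $i$. The ratios then tend to $Q_\mu(\omega)$ with $\omega=(\alpha,\beta)$.
\end{thm}

The corresponding statements are due to Vershik and Kerov \cite{VK} for Schur functions, and the Martin boundary for Jack polynomials was found in \cite{KOO}. Laws of large numbers were proved by Bufetov and Petrov \cite{BP} for Hall--Littlewood measures with $\gamma=0$, and recently by Gorin \cite{G} for Macdonald measures with $0\le q,t<1$.

\section{Preliminaries}

\subsection{Notation}
We use the notation of \cite{Mac} for partitions and for the functions $p_k$, $e_k$ and $s_\lambda$ in the real algebra $\Lambda$. We write $\mu\prec\lambda$ if $\lambda/\mu$ is a horizontal strip, $\mu<\lambda$ for the dominance order, and $\bar\lambda=(\lambda_2,\lambda_3,\dots)$. We set $b_\lambda(s)=1$ for $s\notin\lambda$, and $\zeta=e^{2\pi i/r}$. For $f\in\Lambda$, the numbers $f(\mu,\lambda)$ are defined by
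\[
f\,Q_\mu=\sum_\lambda f(\mu,\lambda)\,Q_\lambda .
\]

\subsection{Basic properties of Uglov polynomials}
Put $q=\zeta u$ and $t=\zeta u^\theta$, and let $u\uparrow1$. Then
\[
\frac{1-t^k}{1-q^k}\to w_k,\qquad \frac{1-q^at^{l+1}}{1-q^{a+1}t^l}\to b_\lambda(s).
\]
These limits are finite and positive. By the tableau formula, the skew Macdonald polynomials therefore converge to the $P_{\lambda/\mu}$, and the identities of \cite[VI.4--VI.7]{Mac} pass to the limit; see also \cite{U1}. We need the following ones.

\begin{enumerate}
\item[(U1)] The bases $\{P_\lambda\}$ and $\{Q_\lambda\}$ are dual for the scalar product $\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}z_\lambda\prod_iw_{\lambda_i}^{-1}$. Moreover $P_\lambda\in s_\lambda+\operatorname{span}\{s_\mu:\mu<\lambda\}$.

\item[(U2)] The functions $g_m:=Q_{(m)}$ satisfy
\[
G(z):=\sum_{m\ge0}g_mz^m=\exp\sum_{k\ge1}\frac{w_kp_kz^k}{k},\qquad
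g_mQ_\mu=\sum_{\lambda\succ\mu,\ |\lambda/\mu|=m}\psi_{\lambda/\mu}Q_\lambda .
\]

\item[(U3)] The functions $Q_{\lambda/\mu}:=b_\lambda b_\mu^{-1}P_{\lambda/\mu}$ obey the same branching rule as $P_{\lambda/\mu}$. For $\mu\prec\lambda$ we have $Q_{\lambda/\mu}(x)=\bar\psi_{\lambda/\mu}x^{|\lambda/\mu|}$, where $\bar\psi_{\lambda/\mu}$ is the product of $b_\lambda(s)/b_\mu(s)$ over the boxes of $\lambda$ whose column meets $\lambda/\mu$. Also $\langle P_{\lambda/\mu},f\rangle=f(\mu,\lambda)$.

\item[(U4)] Let a star indicate that $\theta$ is replaced by $1/\theta$. The automorphism $\iota:p_k\mapsto(-1)^{k-1}w_k^{-1}p_k$ sends $P_{\lambda/\mu}$ to $Q^*_{\lambda'/\mu'}$ and $Q_{\lambda/\mu}$ to $P^*_{\lambda'/\mu'}$. In particular $\iota(e_m)=g_m^*$.
\end{enumerate}

Since $r\ge2$, we have $g_1=p_1=\iota(p_1)$. Hence $p_1^m(\mu,\lambda)=d(\mu,\lambda)$ when $|\lambda/\mu|=m$. We also put $E(z)=\sum_me_mz^m$.

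Two estimates will be used repeatedly. With $C_0=|\theta-1|/\min(1,\theta)$, a box of hook length $h$ satisfies
\begin{equation}\label{eq:hook}
|\log b_\lambda(s)|\le C_0/h .
\end{equation}
The hook lengths in a row are distinct. So for any set $S$ of at most $n$ boxes in one row of $\lambda$,
\begin{equation}\label{eq:row}
(en)^{-C_0}\le\prod_{s\in S}b_\lambda(s)\le(en)^{C_0}.
\end{equation}
Next, the strip $\lambda/\bar\lambda$ meets every column of $\lambda$, so $\psi_{\lambda/\bar\lambda}=1$. By (U2), every positive specialization satisfies
\begin{equation}\label{eq:first}
\varphi(Q_\lambda)\le\varphi(g_{\lambda_1})\,\varphi(Q_{\bar\lambda}).
\end{equation}

\subsection{Residues and cores}
The \emph{residue} of the box $(i,j)$ is $j-i$ modulo $r$. Let $\bv(\lambda)\in\mathbb Z^r$ count the boxes of $\lambda$ of each residue. We grade the vector space $\Lambda$ by giving $s_\lambda$ the degree $\bv(\lambda)$.

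An \emph{$r$-core} is a partition with no hook length divisible by $r$. The vector $\bv(\lambda)$ determines the size and the $r$-core of $\lambda$ \cite[Section 2.7]{JK}. Thus an $r$-core $\rho$ is the only partition with vector $\bv(\rho)$.

For a residue $c$, define the linear operator $\sF_c$ by $\sF_cs_\mu=\sum s_\lambda$, summed over the $\lambda$ obtained from $\mu$ by adding one box of residue $c$. Then $\sum_c\sF_c$ is multiplication by $p_1$. The next lemma is known from the Fock space description of Uglov polynomials \cite{U2,Ko}. We give a direct proof.

\begin{lem}\label{lem:res}
(i) The function $Q_\lambda$ is homogeneous of degree $\bv(\lambda)$. If $\rho$ is an $r$-core, then $Q_\rho=s_\rho$.

(ii) We have $\sF_cQ_\mu=\sum\psi_{\lambda/\mu}Q_\lambda$, summed over the $\lambda$ obtained from $\mu$ by adding one box of residue $c$.

(iii) Multiplication by $p_{rk}$ raises degrees by $(k,\dots,k)$. If $\rho$ is an $r$-core, then $\sF_c^ms_\rho$ is a polynomial in the $p_j$ with $r\nmid j$.
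\end{lem}

\begin{proof}
A border strip of size $rk$ has $k$ boxes of each residue. By the Murnaghan--Nakayama rule, multiplication by $p_{rk}$ raises degrees by $(k,\dots,k)$, and $\partial/\partial p_{rk}$ lowers them by the same vector. So $\mathsf N=\sum_kp_{rk}\,\partial/\partial p_{rk}$ preserves the grading. Since $\langle f,g\rangle$ is the Hall scalar product of $f$ and $\theta^{-\mathsf N}g$, different homogeneous components are orthogonal.

By (U1), $P_\lambda$ is the unique element of $s_\lambda+\operatorname{span}\{s_\mu:\mu<\lambda\}$ that is orthogonal to this span. Its component of degree $\bv(\lambda)$ has the same two properties, so it equals $P_\lambda$. For an $r$-core we get $P_\rho=s_\rho$, and $b_\rho=1$. This proves (i).

Part (ii) follows by taking homogeneous components in the Pieri rule for $p_1$.

Finally, $\partial/\partial p_{rk}$ commutes with multiplication by $p_1$, and hence with each of its homogeneous components $\sF_c$. It kills $s_\rho$, because no border strip of size $rk$ can be removed from $\rho$. This proves (iii).
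\end{proof}

\section{Ring theorem}

We identify a harmonic function $\phi$ with the linear functional $Q_\lambda\mapsto\phi(\lambda)$ on $\Lambda$. Harmonicity then says that $\phi(1)=1$, $\phi(Q_\lambda)\ge0$ and $\phi(p_1f)=\phi(f)$.

\begin{thm}\label{thm:ring}
Every extreme point of the convex set of harmonic functions is a positive specialization.
\end{thm}

The ring theorem of Vershik and Kerov (see \cite{BO}) assumes that all structure constants of the basis are nonnegative. Matveev \cite{Mat} showed that this assumption can be avoided for Macdonald polynomials. In our case the following lemma replaces it.

\begin{defn}
An element $f\in\Lambda$ is a \emph{positive multiplier} if $f(\mu,\lambda)\ge0$ for all $\mu$ and $\lambda$.
\end{defn}

\begin{lem}\label{lem:dom}
If $f\in\Lambda$ is homogeneous of degree $m$, there is a constant $C_f>0$ such that $|f(\mu,\lambda)|\le C_f\,d(\mu,\lambda)$ whenever $|\lambda|=|\mu|+m$. In other words, $C_fp_1^m\pm f$ are positive multipliers.
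\end{lem}

\begin{proof}
The property is preserved by products and by linear combinations of the same degree, so we may take $f=g_m$. Let $\lambda/\mu$ be a horizontal strip of size $m$. Consider the path that adds its boxes from left to right.

For a box $s\in\lambda$, let $\nu$ be the shape reached once all boxes in the columns up to and including that of $s$ have been added. From then on the leg of $s$ is constant. So the factors that $s$ contributes to the weight of the path telescope to $b_\nu(s)/b_\lambda(s)$.

This ratio is $1$ if the row of $s$ does not meet the strip. It is $b_\mu(s)/b_\lambda(s)$ if the column of $s$ does not meet the strip. At most $m^2$ boxes are of neither kind. By \eqref{eq:hook}, the weight of the path is at least $e^{-2C_0m^2}\psi_{\lambda/\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Let $\phi$ be extreme and let $f$ be homogeneous of degree $m$. Put $F_\pm=\frac12p_1^m\pm\frac1{4C_f}f$. These are positive multipliers with $\phi(F_\pm)\ge\frac14$. So the two functionals $g\mapsto\phi(F_\pm g)/\phi(F_\pm)$ are harmonic, and $\phi$ is a proper convex combination of them. Hence $\phi(F_+g)=\phi(F_+)\phi(g)$ for all $g$, which gives $\phi(fg)=\phi(f)\phi(g)$.
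\end{proof}

\section{Positive specializations}

\begin{thm}\label{thm:main}
The positive specializations are exactly those of the form \eqref{eq:thoma}, and the parameters $\alpha,\beta,\gamma$ are unique. Every positive specialization is nonnegative on all skew functions $Q_{\lambda/\mu}$.
\end{thm}

By (U2), condition \eqref{eq:thoma} can also be written as
\begin{equation}\label{eq:gen}
\varphi(G(z))=e^{\gamma z}\prod_i\frac{(1-\alpha_i^rz^r)^{(1-\theta)/r}}{1-\alpha_iz}\,\prod_i(1+\beta_iz).
\end{equation}

\begin{defn}
The \emph{union} of two specializations is given by $(\varphi\cup\chi)(p_k)=\varphi(p_k)+\chi(p_k)$. The \emph{dual} of $\varphi$ is $\varphi^*=\varphi\circ\iota^{-1}$. The \emph{Plancherel specialization} $\pi_\gamma$ sends $p_1$ to $\gamma$ and all other $p_k$ to $0$.
\end{defn}

By (U4), $\varphi$ is positive for $\theta$ if and only if $\varphi^*$ is positive for $1/\theta$. In \eqref{eq:thoma}, duality exchanges $\alpha$ and $\beta$. By (U3),
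\begin{equation}\label{eq:union}
(\varphi\cup\chi)(Q_{\lambda/\mu})=\sum_\nu\varphi(Q_{\lambda/\nu})\,\chi(Q_{\nu/\mu}).
\end{equation}

\begin{lem}\label{lem:suff}
The specializations \eqref{eq:thoma} are nonnegative on all $Q_{\lambda/\mu}$, and they determine their parameters.
\end{lem}

\begin{proof}
For a single $\alpha_i$, nonnegativity follows from (U3). For a single $\beta_i$ it follows by duality. For $\pi_\gamma$ we have
\begin{equation}\label{eq:planch}
\pi_\gamma(P_{\lambda/\mu})=\langle P_{\lambda/\mu},e^{\gamma p_1}\rangle=\frac{\gamma^m}{m!}\,d(\mu,\lambda),\qquad m=|\lambda/\mu|.
\end{equation}
The general case follows from \eqref{eq:union} and a passage to the limit.

For $x>0$, let $m_\alpha(x)$ and $m_\beta(x)$ be the multiplicities of $x$ in $\alpha$ and $\beta$. A finite signed measure on a compact interval is determined by its moments. Hence the values $\varphi(p_k)$ with $k>1$ and $k\equiv1\pmod{2r}$ determine $m_\alpha+m_\beta$. Those with $2r\mid k$ determine $m_\alpha-m_\beta/\theta$. This recovers $\alpha$ and $\beta$, and then $\varphi(p_1)$ recovers $\gamma$.
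\end{proof}

The converse rests on two propositions. For a positive specialization, put
\[
A(\varphi):=\limsup_{n\to\infty}\varphi(g_n)^{1/n}.
\]
Since $d((n))=1/b_{(n)}$, we have $\varphi(g_n)\le b_{(n)}\varphi(p_1)^n$. So $A(\varphi)$ is finite by \eqref{eq:row}.

\begin{prop}\label{prop:remove}
Let $\varphi$ be positive with $a=A(\varphi)>0$. Then the specialization $p_k\mapsto\varphi(p_k)-a^k$ is positive.
\end{prop}

\begin{prop}\label{prop:rigid}
Let $\varphi$ be positive, and suppose that $\varphi(G(z))$ and $\varphi(E(z))$ are entire functions. Then $\varphi(p_k)=0$ for all $k\ge2$.
\end{prop}

\subsection{Removing a variable}

\begin{proof}[Proof of Proposition~\ref{prop:remove}]
Fix $\mu$ and let $n\ge\mu_1$. The partitions $\lambda\succ\mu$ with $|\lambda/\mu|=n$ are exactly $\lambda=(n+|\mu/\nu|,\nu)$ with $\nu\prec\mu$. A column of $\mu$ misses $\lambda/\mu$ precisely when it meets $\mu/\nu$. The boxes of $\lambda$ below the first row have the same arms and legs as the boxes of $\nu$. Therefore
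\[
\psi_{\lambda/\mu}=\bar\psi_{\mu/\nu}\prod_jb_\lambda(1,j)^{-1},
\]
where $j$ runs over the columns that meet $\mu/\nu$. By \eqref{eq:hook}, the last product tends to $1$ as $n\to\infty$.

Write $c_n=\varphi(g_n)$ and $c_n^\nu=\varphi(Q_{(n,\nu)})$, with $c_n^\nu=0$ for $n<\nu_1$. The Pieri rule and \eqref{eq:first} give
\begin{equation}\label{eq:long}
c_n\,\varphi(Q_\mu)=\sum_{\nu\prec\mu}\big(\bar\psi_{\mu/\nu}+o(1)\big)\,c^\nu_{n+|\mu/\nu|},
\qquad 0\le c_n^\nu\le\varphi(Q_\nu)\,c_n .
\end{equation}

We now average over $n$. For $\varepsilon\in(0,1)$, the definition of $a$ lets us choose $N\ge\varepsilon^{-2}$ with $a^{-N}c_N\ge e^{-\varepsilon N/2}$. Put
\[
\Sigma_\varepsilon(\nu)=\sum_{n\ge0}e^{-\varepsilon|n-N|}a^{-n}c_n^\nu .
\]
These series converge, $\Sigma_\varepsilon(\varnothing)\ge e^{-\varepsilon N/2}$, and $0\le\Sigma_\varepsilon(\nu)\le\varphi(Q_\nu)\Sigma_\varepsilon(\varnothing)$. So along some sequence $\varepsilon\to0$, the limits
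\[
y_\nu=\lim\Sigma_\varepsilon(\nu)/\Sigma_\varepsilon(\varnothing)\ge0
\]
exist for all $\nu$.

Multiply the identity in \eqref{eq:long} by $e^{-\varepsilon|n-N|}a^{-n}/\Sigma_\varepsilon(\varnothing)$ and sum over $n\ge\mu_1$. Each fixed $n$ contributes $O(e^{-\varepsilon N/2})$, which tends to $0$. Hence the $o(1)$ errors and the finitely many omitted terms disappear in the limit. A shift of $n$ by $k$ changes $e^{-\varepsilon|n-N|}$ by a factor between $e^{-\varepsilon k}$ and $e^{\varepsilon k}$. We obtain
\[
\varphi(Q_\mu)=\sum_{\nu\prec\mu}\bar\psi_{\mu/\nu}\,a^{|\mu/\nu|}\,y_\nu\qquad\text{for all }\mu .
\]
Let $\chi$ be the specialization in the statement. By \eqref{eq:union}, the numbers $\chi(Q_\nu)$ solve the same unitriangular system. Thus $\chi(Q_\nu)=y_\nu\ge0$.
\end{proof}

\subsection{Some properties of staircase cores}
Let $\rho_n=(r-1)\cdot(n,n-1,\dots,1)$. The hook lengths in its first column are $r-1,2r-1,\dots,nr-1$, so it is an $r$-core. For $n\ge1$, put $N=(r-1)n$ and
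\[
U_n(z):=\sum_{m=0}^Ns_{\rho_n/(N-m)}\,z^m\in\Lambda[z].
\]
The three lemmas below involve only Schur functions.

\begin{lem}\label{lem:pade}
If $0<m<rn$ and $r\nmid m$, then the coefficient of $z^m$ in $E(-z)U_n(z)$ is zero.
\end{lem}

\begin{proof}
Write $\rho=\rho_n$. Up to sign, the coefficient is $\sum_{k=0}^N(-1)^ke_{m-N+k}\,s_{\rho/(k)}$. By the dual Jacobi--Trudi formula, this is the expansion along the first row of
\[
\det\big(e_{\kappa_i-i+j}\big)_{i,j=1}^{N+1},\qquad\kappa=(m-N,\rho'_1,\dots,\rho'_N).
\]
The determinant has two equal rows if $m=\rho_i'+N-i$ for some $1\le i\le N$. With $j=N-i$, the right side equals $j+1+\lfloor j/(r-1)\rfloor$. As $j$ runs from $0$ to $N-1$, this runs through all integers between $0$ and $rn$ that are not divisible by $r$.
\end{proof}

\begin{lem}\label{lem:words}
For $1\le k\le r-1$, let $c_k$ be the residue of $k-n$. Then
\[
U_n(z)=\exp(z\sF_{c_{r-1}})\cdots\exp(z\sF_{c_1})\,s_{\rho_{n-1}} .
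\]
\end{lem}

\begin{proof}
The partitions $\mu\prec\rho_n$ are $\mu=\rho_{n-1}+(k_1,\dots,k_n)$ with $0\le k_i\le r-1$. By the Pieri rule, $U_n(z)=\sum s_\mu z^{k_1+\dots+k_n}$, summed over these $\mu$.

For such a $\mu$, the next box in row $i\le n$ has residue $k_i+1-n$. It can be added whenever $k_i<r-1$. The box $(n+1,1)$ has residue $-n$, which is none of the $c_k$. So $\sF_{c_k}$ acts by raising one of the $k_i$ from $k-1$ to $k$, in all possible ways. Consequently $\exp(z\sF_{c_k})$ raises an arbitrary subset of the entries equal to $k-1$, with one factor $z$ for each. Starting from $(0,\dots,0)$, the product of exponentials produces every vector $(k_1,\dots,k_n)$ exactly once.
\end{proof}

\begin{lem}\label{lem:mono}
Let $c$ be the residue of $1-n$. For each fixed $m$,
\[
\liminf_{n\to\infty}\frac{\pi_1(\sF_c^ms_{\rho_{n-1}})}{\pi_1(s_{\rho_{n-1}})}\ge1 .
\]
\end{lem}

\begin{proof}
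The partition $\rho=\rho_{n-1}$ has $n$ addable boxes $\square_1,\dots,\square_n$, with $\square_i$ in row $i$. By the previous proof, $\sF_c^ms_\rho=m!\sum_Ss_{\rho\cup S}$, where $S$ runs over the $m$-element sets of these boxes.

Put $y_i=\pi_1(s_{\rho\cup\square_i})/\pi_1(s_\rho)$, so that $\sum_iy_i=1$. Recall that $\pi_1(s_\lambda)$ is the reciprocal of the product of the hook lengths of $\lambda$. Hence $y_i=\prod h/(h+1)$, taken over the hook lengths $h$ of the boxes of $\rho$ in the row and column of $\square_i$.

The $j$th box to the left of $\square_i$ and the $j$th box above it have hook length at most $rj-1$. There are at least $n-i$ boxes to the left and $i-1$ boxes above. Therefore
\[
\max_iy_i\le\prod_{1\le j\le(n-1)/2}\Big(1-\frac1{rj}\Big)\longrightarrow0 .
\]
Adding $S$ increases each hook length of $\rho$ by at most $2$, and $h/(h+2)\ge h^2/(h+1)^2$. So $\pi_1(s_{\rho\cup S})/\pi_1(s_\rho)\ge\prod_{\square_i\in S}y_i$. The ratio in the statement is thus at least
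\[
m!\,e_m(y_1,\dots,y_n)\ge1-\binom m2\max_iy_i .\qedhere
\]
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Replace $\varphi$ by $\pi_1\cup\varphi$ and rescale it. This preserves the hypotheses and does not affect the conclusion. So we may assume that $\varphi(p_1)=1$ and that $\varphi(Q_\lambda)>0$ for all $\lambda$. In this proof, $G$ and $E$ denote the specialized series.

\medskip\noindent\emph{Step 1: $E$ has no zeros.}
Consider the entire functions $V(z)=\prod_{j=1}^rG(\zeta^jz)$ and $W(z)=\prod_{j=1}^rE(-\zeta^jz)$. Near the origin,
\[
\log V=\theta\sum_k\frac{\varphi(p_{rk})z^{rk}}k=-\theta\log W .
\]
So $V'/V+\theta W'/W=0$ as meromorphic functions on $\mathbb C$. The residue at a point is the order of vanishing of $V$ plus $\theta$ times that of $W$. Since $\theta>0$, both orders are zero.

\medskip\noindent\emph{Step 2: $\varphi(p_k)=0$ if $k\ge2$ and $r\nmid k$.}
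Let $\rho$ be an $r$-core. By Lemma~\ref{lem:res}, $\varphi(s_\rho)>0$ and $\varphi(\sF_{i_1}\cdots\sF_{i_m}s_\rho)\ge0$ for every word $i_1\cdots i_m$ in the residues. The sum of these numbers over all words of length $m$ is $\varphi(p_1^ms_\rho)=\varphi(s_\rho)$. So each of them is at most $\varphi(s_\rho)$.

By Lemma~\ref{lem:words}, the polynomial $\varphi(U_n(z))/\varphi(s_{\rho_{n-1}})$ therefore has constant term $1$, and its coefficient of $z^m$ lies between $0$ and
\[
\sum_{m_1+\dots+m_{r-1}=m}\frac1{m_1!\cdots m_{r-1}!}=\frac{(r-1)^m}{m!}.
\]
A subsequence of these polynomials converges coefficientwise to an entire function $u$ with $u(0)=1$ and $|u(z)|\le e^{(r-1)|z|}$. By Lemma~\ref{lem:pade}, $E(-z)u(z)$ is a power series in $z^r$. Hence
\[
\frac{u(\zeta z)}{u(z)}=\frac{E(-z)}{E(-\zeta z)}=\exp\sum_{k\ge1}(\zeta^k-1)\frac{\varphi(p_k)z^k}k .
\]
By Step 1, the functions $u(z)$ and $u(\zeta z)$ have the same zeros with the same multiplicities. Both have order at most $1$. By Hadamard's factorization theorem, their ratio is the exponential of a linear function. This proves the claim.

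\medskip\noindent\emph{Step 3: $\varphi(p_m)=0$ if $r\mid m$.}
Take $\rho=\rho_{n-1}$ and $c$ as in Lemma~\ref{lem:mono}. By Lemma~\ref{lem:res}, $p_m(\rho,\lambda)$ vanishes unless $\lambda/\rho$ has equally many boxes of each residue. In particular it vanishes when all boxes of $\lambda/\rho$ have residue $c$. The terms of $p_1^mQ_\rho$ indexed by such $\lambda$ add up to $\sF_c^mQ_\rho$. Lemma~\ref{lem:dom} now gives
\[
|\varphi(p_m)|\,\varphi(s_\rho)\le C_{p_m}\big(\varphi(s_\rho)-\varphi(\sF_c^ms_\rho)\big).
\]
By Step 2 and Lemma~\ref{lem:res}(iii), $\varphi$ agrees with $\pi_1$ on $s_\rho$ and on $\sF_c^ms_\rho$. Divide by $\varphi(s_\rho)$ and let $n\to\infty$. Lemma~\ref{lem:mono} gives $\varphi(p_m)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:suff}, it remains to show that a positive $\varphi$ has the form \eqref{eq:thoma}. Put $\varphi_0=\varphi$, and define
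\[
\alpha_i=A(\varphi_{i-1}),\qquad\varphi_i(p_k)=\varphi_{i-1}(p_k)-\alpha_i^k .
\]
All $\varphi_i$ are positive by Proposition~\ref{prop:remove}. In particular $\sum_i\alpha_i\le\varphi(p_1)$, so the $\varphi_i$ converge to a positive specialization $\chi$. Each $\varphi_i$ is the union of $\chi$ with the variables $\alpha_{i+1},\alpha_{i+2},\dots$. Hence $\chi(g_n)\le\varphi_i(g_n)$, and $A(\chi)\le\alpha_{i+1}$ for all $i$. Thus $A(\chi)=0$.

Apply the same procedure to $\chi^*$, with parameter $1/\theta$. It expresses $\chi$ as the union of a summable family of dual variables $\beta_i$ and a positive specialization $\chi_0$ with $\chi_0(e_n)^{1/n}\to0$. We also have $\chi_0(g_n)\le\chi(g_n)$. So Proposition~\ref{prop:rigid} applies, and $\chi_0=\pi_\gamma$ with $\gamma=\chi_0(p_1)\ge0$. Arranging the parameters in decreasing order gives \eqref{eq:thoma}.
\end{proof}

\begin{thm}\label{thm:integral}
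Every harmonic function equals $\int_\Omega\varphi_\omega\,\Pi(d\omega)$ for a unique Borel probability measure $\Pi$ on $\Omega$, and every such integral is harmonic. The extreme harmonic functions are exactly the $\varphi_\omega$.
\end{thm}

\begin{proof}
On $\Omega$ we have $\alpha_i,\beta_i\le1/i$. So the functions $p_k(\omega)$ are continuous, and by Lemma~\ref{lem:suff} they separate points. By the Stone--Weierstrass theorem, the image of $\Lambda$ is dense in $C(\Omega)$. This gives uniqueness.

The harmonic functions form a compact metrizable convex set containing all $\varphi_\omega$. By Theorems~\ref{thm:ring} and~\ref{thm:main}, its extreme points are among the $\varphi_\omega$. Choquet's theorem gives the existence of $\Pi$. Uniqueness then shows that each $\varphi_\omega$ is extreme.
\end{proof}

\begin{rmk}
For $\theta\ne1$, a positive specialization need not be Schur-positive. For instance, take $r=2$, $\beta_1=1$, and all other parameters zero. Then $\varphi(s_{(2)})=(1-1/\theta)/2$, which is negative for $\theta<1$.
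\end{rmk}

\section{Related probability distributions}

\subsection{Law of large numbers}
We say that an event is \emph{overwhelming} if it fails with probability at most $Ce^{-cn}$, where $C,c>0$ do not depend on $n$.

\begin{thm}\label{thm:lln}
Let $\omega=(\alpha,\beta)\in\Omega$, $i\ge1$ and $\varepsilon>0$. Under $M_n^\omega$, the event
\[
|\lambda_i/n-\alpha_i|+|\lambda_i'/n-\beta_i|\le\varepsilon
\]
is overwhelming.
\end{thm}

\begin{proof}
By \eqref{eq:planch}, $M_n^\omega(\lambda)=n!\,\pi_1(P_\lambda)\,Q_\lambda(\omega)$. By (U4), this is unchanged if we conjugate $\lambda$, invert $\theta$, and exchange $\alpha$ and $\beta$. So it suffices to treat rows.

We use the coupling behind Kerov's mixing construction (see \cite{GO}). Write $\varphi_\omega=\chi'\cup\chi$ with both factors positive, and let $s=\chi(p_1)$. The numbers $d(\lambda)\chi'(Q_{\lambda/\mu})\chi(Q_\mu)$ define a distribution on pairs $\mu\subseteq\lambda$ with $|\lambda|=n$, in which $\lambda$ has law $M_n^\omega$. The sum $\sum_\lambda d(\lambda)\chi'(Q_{\lambda/\mu})$ is the coefficient of $Q_\mu$ in $(p_1+1-s)^n$. Hence $\mu$ has law
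\begin{equation}\label{eq:mu}
\binom nm(1-s)^{n-m}\,m!\,b_\mu^{-1}\,\pi_1(Q_\mu)\,\chi(Q_\mu),\qquad m=|\mu|.
\end{equation}
In particular, $|\mu|$ is binomial with parameters $n$ and $s$.

\medskip\noindent\emph{Lower bound.}
Let $\chi$ be evaluation at $(\alpha_1,\dots,\alpha_k)$, so that $\mu$ has at most $k$ rows. Iterating \eqref{eq:first} gives $\pi_1(Q_\mu)\le\prod_j1/\mu_j!$. The polynomial $P_\mu(x_1,\dots,x_k)$ is a sum over at most $(n+1)^{k^2}$ tableaux. By \eqref{eq:row}, each has coefficient at most $(en)^{2C_0k^2}$. Its monomial, evaluated at $\alpha_1\ge\dots\ge\alpha_k$, is at most $\prod_j\alpha_j^{\mu_j}$. So \eqref{eq:mu} is at most a polynomial in $n$ times the multinomial probability
\[
\frac{n!}{(n-m)!\,\mu_1!\cdots\mu_k!}\,(1-s)^{n-m}\,\alpha_1^{\mu_1}\cdots\alpha_k^{\mu_k}.
\]
Since $\lambda_k\ge\mu_k$, the event $\lambda_k\ge(\alpha_k-\delta)n$ is overwhelming for every $k$ and every $\delta>0$.

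\medskip\noindent\emph{Upper bound.}
Now let $\chi'$ consist of all the $\alpha_j$, and let $\chi$ consist of $\beta$ and $\gamma$. By \eqref{eq:gen}, $\chi(g_j)\le1/j!$. Suppose that $\mu_1=j\ge1$. Applying \eqref{eq:first} to both specializations in \eqref{eq:mu}, and \eqref{eq:row} to $b_{\bar\mu}/b_\mu$, we see that \eqref{eq:mu} is at most
\[
(ej)^{C_0}\binom nj\frac1{j!}\cdot\binom{n-j}{m-j}(1-s)^{n-m}\,d(\bar\mu)\,\chi(Q_{\bar\mu}).
\]
Summing over $\bar\mu$ shows that $\mu_1=j$ has probability at most $(ej)^{C_0}2^n/j!$. So $\mu_1\le\delta n$ is overwhelming. By the binomial law, so is $|\lambda/\mu|\le(\sum_j\alpha_j+\delta)n$. On these two events,
\[
\lambda_1+\dots+\lambda_k\le\Big(\sum_j\alpha_j+(k+1)\delta\Big)n .
\]
Take $k\ge i$ and subtract the lower bounds for the other $k-1$ rows. The event $\lambda_i/n\le\alpha_i+\sum_{j>k}\alpha_j+2k\delta$ is then overwhelming. It remains to take $k$ large and then $\delta$ small.
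\end{proof}

\subsection{Martin boundary}
For each partition $\lambda$, define the linear functional $K_\lambda$ on $\Lambda$ by $K_\lambda(Q_\mu)=d(\mu,\lambda)/d(\lambda)$.

\begin{thm}\label{thm:martin}
Along a sequence of partitions with $n=|\lambda|\to\infty$, the functionals $K_\lambda$ converge pointwise if and only if the limits $\alpha_i=\lim\lambda_i/n$ and $\beta_i=\lim\lambda_i'/n$ exist for all $i$. In that case $K_\lambda\to\varphi_\omega$ with $\omega=(\alpha,\beta)$.
\end{thm}

We first show that a row of frequency $c>0$ forces $c$ to occur among the parameters $\alpha_j$ of any limit. We then follow a random path down from $\lambda$, and use this fact to show that its frequencies cannot drift.

We begin with some properties of $K_\lambda$. Let $f$ be homogeneous of degree $m$. If $m>n$, then $K_\lambda(f)=0$. If $m\le n$, then $d(\lambda)K_\lambda(f)$ is the coefficient of $Q_\lambda$ in $fp_1^{n-m}$. It follows that for all $f,g\in\Lambda$,
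\begin{equation}\label{eq:K}
K_\lambda(fg)=\sum_\nu\frac{d(\nu)\,f(\nu,\lambda)}{d(\lambda)}\,K_\nu(g).
\end{equation}
Also $K_\lambda(p_1f)=K_\lambda(f)$ when $\deg f<n$, and $K_\lambda(f)$ is bounded in $\lambda$ by Lemma~\ref{lem:dom}. So every sequence $K_\lambda$ with $|\lambda|\to\infty$ has a subsequence converging to a harmonic function. By Theorem~\ref{thm:integral},
\begin{equation}\label{eq:limsup}
\limsup_{|\lambda|\to\infty}K_\lambda(f)\le\max_\Omega f .
\end{equation}
By the \emph{random path to $\lambda$} we mean a path $\varnothing=\nu^0\nearrow\dots\nearrow\nu^n=\lambda$ chosen with probability proportional to its weight.

\begin{lem}\label{lem:radius}
Let $F$ be a positive multiplier and let $\Gamma>\max_\Omega F$. Then there is a constant $C$ such that $K_\mu(F^j)\le C\,\Gamma^j$ for all $\mu$ and $j$.
\end{lem}

\begin{proof}
Consider the nonnegative matrix $S(\mu,\nu)=d(\nu)F(\nu,\mu)/d(\mu)$. By \eqref{eq:K}, $K_\mu(F^j)=(S^j\mathbf1)(\mu)$. The off-diagonal entries of $S$ vanish unless $|\nu|<|\mu|$. Its diagonal entries equal the constant term of $F$, which is at most $\max_\Omega F$.

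By \eqref{eq:limsup}, there is an $N$ such that the row sums $K_\mu(F)$ are at most $\Gamma$ for $|\mu|\ge N$. Only finitely many rows remain. So for large $R>1$, the function $v(\mu)=R^{\min(|\mu|,N)}$ satisfies $Sv\le\Gamma v$. Hence $S^j\mathbf1\le S^jv\le R^N\Gamma^j$.
\end{proof}

\begin{lem}\label{lem:dim}
Suppose that $n=|\lambda|\to\infty$ and $\lambda_j/n\to a_j$ for all $j$. Fix $k$ with $a_k>a_{k+1}$. Put $\mu=(\lambda_{k+1},\lambda_{k+2},\dots)$ and $a_0=1-a_1-\dots-a_k$. Then
\[
\liminf\frac1n\log\frac{d(\lambda)}{d(\mu)}\ge-\sum_{j=0}^ka_j\log a_j-k\,a_{k+1}\log\frac e{a_k}.
\]
\end{lem}

\begin{proof}
Let $D=\lceil n^{2/3}\rceil$. For $j\le k$, put $m_j=\lambda_j-\lambda_{k+1}-2kD$, which is positive for large $n$. Let $n'=|\mu|+\sum_jm_j$. We construct paths to $\lambda$ in three stages.
\begin{enumerate}
\item For $j=1,\dots,k$ in turn, fill row $j$ up to length $\lambda_{k+1}+2(k+1-j)D$.
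\item Take any path to $\mu$, placed in the rows below row $k$. Shuffle its steps with $m_j$ steps in row $j$, for all $j\le k$. We require that after any number $l$ of these steps, the number made in row $j$ is within $D/2$ of $lm_j/n'$.
\item For $j=2,\dots,k$ in turn, add the remaining $2(j-1)D$ boxes of row $j$.
\end{enumerate}
Since $m_1\ge\dots\ge m_k$, during stage (2) each of the first $k$ rows is at least $D$ longer than the next row. So all shapes are partitions. By Hoeffding's inequality for sampling without replacement, the proportion of shuffles that meet the requirement tends to $1$.

The weight of a step in row $j$ depends only on that row and the rows below it. So the steps below row $k$ contribute exactly the weight of the chosen path to $\mu$. We claim that the other steps contribute $e^{o(n)}$, uniformly over the paths.

In stage (1), a row of length $m$ contributes $1/b_{(m)}$, which is $n^{O(1)}$ by \eqref{eq:row}. For the later stages, let $B(\nu)$ be the product of $b_\nu(s)$ over the first $k$ rows of $\nu$. Again $B(\nu)=n^{O(1)}$. For a step $\nu\nearrow\nu'$, consider
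\[
\frac{B(\nu)}{B(\nu')}\prod_s\frac{b_{\nu'}(s)}{b_\nu(s)},
\]
where $s$ runs over the boxes in the first $k$ rows that lie above the new box. This equals $\psi_{\nu'/\nu}$ if the step is in the first $k$ rows, and it equals $1$ otherwise. The ratios of $B$ telescope along the path. By \eqref{eq:hook}, the product over $s$ is $e^{O(1/D)}$ in stage (2), and it is $e^{O(1)}$ in each of the $O(D)$ steps of stage (3). This proves the claim. We obtain
\[
d(\lambda)\ge e^{-o(n)}\,\frac{n'!}{|\mu|!\,m_1!\cdots m_k!}\,d(\mu).
\]
Put $y=1-ka_{k+1}$. The logarithm of the multinomial coefficient, divided by $n$, tends to
\[
y\log y-a_0\log a_0-\sum_{j=1}^k(a_j-a_{k+1})\log(a_j-a_{k+1}).
\]
The lemma follows from $y\log y\ge y-1$, $\log(a_j-a_{k+1})\le\log a_j$ and $a_j\ge a_k$.
\end{proof}

For $0<c\le1$, let $Z_c$ be the set of $\omega\in\Omega$ with $\alpha_j=c$ for some $j$. Such a $j$ is at most $1/c$, so $Z_c$ is closed.

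\begin{prop}\label{prop:support}
Suppose that $n=|\lambda|\to\infty$ and $\lambda_i/n\to c>0$ for some fixed $i$. Then $\limsup K_\lambda(f)\le\max_{Z_c}f$ for all $f\in\Lambda$.
\end{prop}

\begin{proof}
Multiplying the components of $f$ by powers of $p_1$, we may assume that $f$ is homogeneous of degree $m\ge1$. Pass to a subsequence along which $K_\lambda(f)$ tends to its upper limit $\kappa$ and $\lambda_j/n\to a_j$ for all $j$. For small $\delta>0$, put $F=p_1^m+\delta f$ and $J=\lfloor n/m\rfloor$. We bound $K_\lambda(F^J)$ from both sides.

\medskip\noindent\emph{Lower bound.}
Along the random path to $\lambda$, let
\[
\xi_l=\frac{f(\nu^{(l-1)m},\nu^{lm})}{d(\nu^{(l-1)m},\nu^{lm})},\qquad1\le l\le J .
\]
By Lemma~\ref{lem:dom}, $|\xi_l|\le C_f$. Since $\Lambda$ is commutative, $\mathbb E\,\xi_l=K_\lambda(f)$ and $\mathbb E\prod_l(1+\delta\xi_l)=K_\lambda(F^J)$. If $\delta C_f\le\frac12$, then Jensen's inequality and the bound $\log(1+y)\ge y-y^2$ for $|y|\le\frac12$ give
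\begin{equation}\label{eq:lower}
K_\lambda(F^J)\ge\exp\big(J(\delta K_\lambda(f)-\delta^2C_f^2)\big).
\end{equation}

\noindent\emph{Upper bound.}
Fix $\varepsilon\in(0,1)$. We first find $k\ge i$ with
\[
a_k>a_{k+1},\qquad k\,a_{k+1}\log(e/a_k)\le\varepsilon .
\]
If only finitely many $a_j$ are nonzero, let $k$ be their number. Otherwise, summability gives $\liminf_l a_l\,l\log l=0$, and hence $\liminf_ll\,a_l\log(e/a_l)=0$. Choose $l$ with $a_l<c$ and $l\,a_l\log(e/a_l)\le\varepsilon$, and let $k$ be the number of $j\ge1$ with $a_j>a_l$.

Let $\mu$ and $a_0$ be as in Lemma~\ref{lem:dim}. Put $x_j=(1-\varepsilon)a_j$ for $1\le j\le k$, and $\tau=1-\sum_jx_j$. Then $\tau\ge\max(a_0,\varepsilon)$. Let $\sigma$ be the endomorphism of $\Lambda$ with $\sigma(p_l)=\tau^lp_l+\sum_jx_j^l$. By (U3),
\[
\sigma(Q_\lambda)=\sum_\nu Q_{\lambda/\nu}(x)\,\tau^{|\nu|}\,Q_\nu .
\]

The component of degree $l$ of $\sigma(p_1^m)$ is $\binom ml\tau^l(1-\tau)^{m-l}p_1^l$. That of $\sigma(f)$ is a combination of the $Q_\nu$ with $|\nu|=l$, and its coefficients are bounded in absolute value by $C\tau^l(1-\tau)^{m-l}$, where $C$ depends only on $f$. By Lemma~\ref{lem:dom}, both $F$ and $\sigma(F)$ are positive multipliers for all $\delta\le\delta_0(f)$. Note that $\delta_0(f)$ does not depend on $\varepsilon$ or $k$.

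For $\omega\in\Omega$, the specialization $\varphi_\omega\circ\sigma$ has parameters $\tau\alpha\cup x$ and $\tau\beta$. It therefore corresponds to a point of $Z_{(1-\varepsilon)c}$. Writing $f_\varepsilon$ for the maximum of $f$ on this set, we get $\max_\Omega\sigma(F)\le1+\delta f_\varepsilon$.

Now let $H=F^Jp_1^{n-mJ}$. Both $H$ and $\sigma(H)$ are nonnegative combinations of the $Q_\nu$. The coefficient of $Q_\mu$ in $\sigma(H)$ is at least $d(\lambda)K_\lambda(F^J)Q_{\lambda/\mu}(x)\tau^{|\mu|}$. It is at most $d(\mu)K_\mu(\sigma(H))$. Moreover $K_\mu(\sigma(H))\le K_\mu(\sigma(F)^J)$, because $\sigma(p_1)=\tau p_1+1-\tau$ and $K_\mu(p_1Q_\nu)\le K_\mu(Q_\nu)$ for all $\nu$.

Removing the first $k$ rows of $\lambda$ one at a time gives a tableau of shape $\lambda/\mu$ with coefficient $1$. So by \eqref{eq:row},
\[
Q_{\lambda/\mu}(x)\ge(en)^{-C_0k}\prod_jx_j^{\lambda_j}.
\]
By Lemma~\ref{lem:radius}, for every $\Gamma>1+\delta f_\varepsilon$ there is a constant $C'$ with
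\[
\frac{d(\lambda)}{d(\mu)}\;\tau^{|\mu|}\prod_{j=1}^kx_j^{\lambda_j}\;K_\lambda(F^J)\le C'(en)^{C_0k}\,\Gamma^J .
\]

\noindent\emph{Conclusion.}
Take logarithms, divide by $n$, and apply Lemma~\ref{lem:dim} and \eqref{eq:lower}. Letting $n\to\infty$ and then $\Gamma\downarrow1+\delta f_\varepsilon$, we obtain
\[
-\varepsilon+\log(1-\varepsilon)+\frac{\delta\kappa-\delta^2C_f^2}m\le\frac{\delta f_\varepsilon}m .
\]
By compactness, $\limsup_{\varepsilon\to0}f_\varepsilon\le\max_{Z_c}f$. Let $\varepsilon\to0$, multiply by $m/\delta$, and let $\delta\to0$. This gives $\kappa\le\max_{Z_c}f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:martin}]
Every subsequence has a further subsequence along which all frequencies converge, say $\lambda_i/n\to a_i$ and $\lambda_i'/n\to a_i'$, and along which $K_\lambda\to\int\varphi_\omega\,\Pi(d\omega)$. The map $\omega\mapsto\varphi_\omega$ is injective. So it suffices to show that $\Pi$ is then the point mass at $(a,a')$. By (U4), $K_\lambda(f)=K^*_{\lambda'}(\iota f)$. It is therefore enough to prove that $\alpha_i=a_i$ for $\Pi$-almost all $\omega$.

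Suppose that this fails for some $i$. A point of $\Omega$ lies in at most $l$ of the sets $Z_c$ with $c\ge1/l$. Hence $\Pi(Z_c)>0$ for only countably many $c$. So we can choose $c\in(0,1)$ with $\Pi(Z_c)=0$ and
\[
\eta:=\Pi\big((\alpha_i-c)(a_i-c)<0\big)>0 .
\]
Since $Z_c$ is closed and $\Lambda$ is dense in $C(\Omega)$, there is an $f\in\Lambda$ with
\[
f>0\text{ on }\Omega,\qquad f>1\text{ on }Z_c,\qquad\int f\,d\Pi<\eta/2 .
\]
Apply \eqref{eq:limsup} and Proposition~\ref{prop:support} to $-f$. For every sufficiently large $N\ge\deg f$ and every $\nu$ with $|\nu|\ge N$, we get
\begin{equation}\label{eq:cross}
K_\nu(f)\ge0,\qquad\text{and}\qquad K_\nu(f)\ge1\ \text{ if }\ \big|\nu_i-c|\nu|\big|\le1 .
\end{equation}

Consider the random path to $\lambda$, and put $X_l=\nu^l_i-cl$. For fixed $N$, the law of $\nu^N$ is $\nu\mapsto d(\nu)K_\lambda(Q_\nu)$. As $n\to\infty$, it tends to $\int M_N^\omega\,\Pi(d\omega)$. By Theorem~\ref{thm:lln}, we can fix $N$ so large that, for all large $n$, the numbers $X_N$ and $X_n$ have opposite signs with probability at least $3\eta/4$. Since $|X_l-X_{l-1}|\le1$, on this event $|X_l|\le1$ for some $l\in[N,n]$.

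Let $L$ be the largest $l\in[N,n]$ with $|X_l|\le1$, and let $L=N$ if there is none. Read downwards from $l=n$, the path is a Markov chain and $L$ is a stopping time. By \eqref{eq:K}, applied to the product $p_1f$, the sequence $K_{\nu^l}(f)$ for $l=n,n-1,\dots,N$ is a martingale. Optional stopping and \eqref{eq:cross} give
\[
K_\lambda(f)=\mathbb E\,K_{\nu^L}(f)\ge3\eta/4 .
\]
This contradicts $K_\lambda(f)\to\int f\,d\Pi<\eta/2$.
\end{proof}

\section{Some open questions}

\subsection{Relative dimensions and fluctuations}
Our proof of Theorem~\ref{thm:martin} gives no rate of convergence. Is there a formula for $d(\mu,\lambda)/d(\lambda)$ comparable to the one in \cite{KOO}? Such a formula could also be used to study the fluctuations of rows and columns under $M_n^\omega$.

\subsection{Other root of unity limits}
The argument of Proposition~\ref{prop:rigid} needs $w_k=1$ for $r\nmid k$. It does not cover $t=-1$ with $q\in(-1,1)$, where the Pieri rule defines a graph on strict partitions. The case $q=0$ is Nazarov's theorem \cite{N}. Do staircase shapes give a similar bound on the exponential type for other $q$?

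\end{document}
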